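\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\gg{{\mathfrak g}}
\def\qq{{\mathfrak q}}
\def\jj{{\mathfrak j}}
\def\rr{{\mathfrak r}}
\def\Re{\operatorname{Re}}
\def\Ad{\operatorname{Ad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Unbounded Homogeneous Domains]{An Affine Realisation Theorem for
Unbounded Homogeneous Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 32M10; Secondary 32D10, 32V40}
\keywords{Unbounded domains, Holomorphic homogeneity, Affine homogeneity}

\begin{abstract}
Every bounded homogeneous domain is equivalent to an affinely homogeneous one.
We extend this theorem to all simply connected domains $D\subset\CC^n$ on which
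a solvable Lie group acts transitively. For some $k$, the product
$D\times\CC^k$ is obtained from an affinely homogeneous domain by an explicit
exponential substitution. No pseudo-convexity, algebraicity or boundary
regularity is assumed. For rational domains, in particular for nil-balls, the
substitution is not needed. We also show that the envelope of holomorphy of $D$
is the product of a Siegel domain and a Euclidean space. A family of examples
in $\CC^4$ shows that neither the factor $\CC^k$ nor the exponentials can be
avoided.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\'E.~Cartan \cite{C} initiated the classification of homogeneous domains in
$\CC^n$. In the bounded case the central result is due to Vinberg, Gindikin,
and Pyatetskii-Shapiro \cite{VGP}: every bounded homogeneous domain is
biholomorphic to a Siegel domain, on which a solvable group of complex
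{\em affine}\/ maps acts transitively. A problem about biholomorphisms is thus
turned into a problem of linear algebra.

For unbounded domains the principal general result is that of Penney \cite{P1}.
Call a domain {\em rational}\/ if it is an open orbit of a real algebraic group
in an algebraic homogeneous space of the complexified group. Penney realised
the contractible rational domains as generalised Siegel domains, on which the
group acts polynomially. His nil-balls are of this kind (see also \cite{P2}).
Further results concern low dimensions or special classes. Winkelmann \cite{W2}
classified the homogeneous complex manifolds of dimension three. Eastwood,
Ezhov, and Isaev \cite{EEI} found the tubes in $\CC^4$ over affinely
homogeneous bases that are bounded in part by a non-degenerate homogeneous
hypersurface. Series of such tubes in higher dimensions appear in
\cite{EI,EMS}. In these three papers affine homogeneity is a hypothesis, and
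one would like to know how much it leaves out.

We answer this question for all domains with a transitive solvable Lie group of
automorphisms. This class contains the bounded homogeneous domains and every
domain listed in \cite{EEI}. It also contains every contractible domain with a
transitive connected Lie group whose Levi factor has finite centre, for example
a linear group. Indeed, a maximal compact subgroup then fixes a point, and the
Iwasawa decomposition supplies a transitive solvable subgroup. In particular,
it contains Penney's contractible rational domains.

A simple example shows what the answer must look like. The domain
\begin{equation}\label{basic}
\left\{(\xi,w)\in(\CC^*)^2\times\CC^3:
\Re(w_0+\bar\xi_1w_1+\bar\xi_2w_2)>0\right\}
\end{equation}
is homogeneous under the solvable group of affine maps generated by
$$(\xi,w)\mapsto(a_1\xi_1,a_2\xi_2,\,rw_0,rw_1/\bar a_1,rw_2/\bar a_2),\qquad
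w\mapsto w+S\,(1,\xi_1,\xi_2)^T,$$
where $a_j\in\CC^*$, $r>0$, and $S$ is skew-Hermitian. Substituting
$\xi=(e^t,e^{\alpha t})$, we obtain for each $\alpha\in\CC$ a contractible
homogeneous domain
$$E_\alpha:=\left\{(t,w)\in\CC\times\CC^3:
\Re(w_0+e^{\bar t}w_1+e^{\bar\alpha\bar t}w_2)>0\right\}.$$

The general construction is as follows. The commutative group
$A=(\CC^*)^s\times\CC^{p-s}$ is an open subset of $\CC^p$. It acts on $\CC^p$
by multiplications in the first $s$ coordinates and translations in the
others, and its exponential map is
$$\exp t=(e^{t_1},\dots,e^{t_s},t_{s+1},\dots,t_p).$$
Let $\mathcal G$ be a connected solvable real Lie group acting on
$\CC^p\times\CC^m$ by complex affine maps that preserve the projection to
$\CC^p$, and suppose that the induced group on $\CC^p$ is exactly $A$. An open
orbit $\Omega\subset A\times\CC^m$ of $\mathcal G$ will be called an {\em
affine model}. For a complex linear subspace $L\subset\CC^p$, its {\em
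exponential slice}\/ is the open set
$$\Omega_L:=\left\{(t,z)\in L\times\CC^m:(\exp t,z)\in\Omega\right\}.$$
We allow $p=0$, in which case $\Omega_L=\Omega$.

\begin{theorem}\label{main}
Let $D\subset\CC^n$ be a simply connected domain on which a solvable Lie group
acts transitively by biholomorphisms. Then, for some $k\geq0$, the product
$D\times\CC^k$ is biholomorphic to a connected component of an exponential
slice of an affine model. Conversely, every such component admits a transitive
solvable Lie group of biholomorphisms.

If $X$ is any connected complex manifold with a transitive solvable Lie group
of biholomorphisms, then for some $k$ the manifold $X\times\CC^k$ has the same
universal cover as such a component.
\end{theorem}

In the algebraic case no substitution is required.

\begin{theorem}\label{rational}
Let $D$ be a rational homogeneous domain whose group is solvable, for instance
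a nil-ball. Then, for some $k\geq0$, the product $D\times\CC^k$ is
biholomorphic to a domain on which a solvable group of complex affine maps acts
transitively.
\end{theorem}

An open orbit of an affine group is a component of the set where a matrix of
real affine functions has maximal rank. So, up to a Euclidean factor, each
domain in Theorem~\ref{main} is cut out by a polynomial inequality in
$\exp t$, $z$, and their conjugates. For the Levi-indefinite domains that are
the subject of \cite{EEI} the factor loses no information, because it can be
cancelled (Proposition~\ref{cancel}).

To obtain $D$ itself in Theorem~\ref{main}, rather than a quotient of it, we
need an analogue of Bochner's tube theorem for solvable groups.

\begin{theorem}\label{envelope}
Let $X$ be a simply connected $n$-dimensional complex manifold with a
transitive solvable Lie group of biholomorphisms. Then $X$ is biholomorphic to
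a domain in $\CC^n$ if and only if holomorphic functions separate its points.
In this case the envelope of holomorphy of $X$ is biholomorphic to
$B\times\CC^l$, where $B$ is a homogeneous Siegel domain or a point.
\end{theorem}

Finally, both departures from the bounded case are forced, already in $\CC^4$.

\begin{theorem}\label{sharp}
If $\alpha\notin\QQ$, then no product $E_\alpha\times\CC^k$ is a holomorphic
covering of a semi-algebraic domain in $\CC^{4+k}$. If $d\geq2$ is an integer,
then $E_d$ is the universal cover of a rational domain, and $E_d\times\CC^k$
can cover an affinely homogeneous domain only if $d\leq4(k+4)^2$.
\end{theorem}

Thus there are contractible homogeneous domains outside Penney's class, even up
to coverings and Euclidean factors. Moreover, the number $k$ in
Theorem~\ref{rational} cannot be bounded in terms of $\dim D$. As with
\cite{VGP}, Theorem~\ref{main} reduces the classification to affine data and
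does not enumerate those data. We do not treat domains that have no transitive
solvable group.

The main new device is Proposition~\ref{linearise}, which exhibits every
triangular polynomial action as a quotient of an affine one. It may be regarded
as a stable substitute for invariant affine structures on solvable groups,
whose existence was asked for by Milnor \cite{M} and disproved by Benoist
\cite{B}. Several other ingredients are borrowed. The normaliser fibration is
classical (see \cite{HO}). The proof of Theorem~\ref{envelope} combines a
theorem of Forstneri\v c \cite{F} with a foliation by Levi null directions.
Such foliations were used for complex groups in \cite{GMO}, and the quotient we
construct is in the spirit of the hyperbolic reduction of \cite{W1}. The use of
Segre varieties to detect algebraicity goes back to Webster \cite{We}.

In Section~\ref{real} we prove Theorems~\ref{main} and~\ref{rational},
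postponing one injectivity statement. That statement and
Theorem~\ref{envelope} are established in Section~\ref{env}.
Section~\ref{exa} is devoted to the domains $E_\alpha$ and to the cancellation
of the Euclidean factor.

\section{The Affine Realisation}\label{real}

We say that a real Lie group $G$ acts {\em triangularly}\/ on
$\CC^p\times\CC^m$, with coordinates $(\xi,y)$, if each $g\in G$ acts by a
complex affine map on $\xi$ and by
\begin{equation}\label{triangular}
y_j\mapsto\chi_j(g)\,y_j+P_j(g;\xi,y_1,\dots,y_{j-1}),\qquad j=1,\dots,m.
\end{equation}
Here $\chi_j:G\to\CC^*$ is a character and $P_j(g;\cdot)$ is a holomorphic
polynomial whose degree is bounded independently of $g$.

\begin{proposition}\label{linearise}
Let a connected solvable Lie group $G$ act triangularly on $\CC^p\times\CC^m$.
Then there exist a connected solvable Lie group $G'$ with a surjective
homomorphism $G'\to G$, an action of $G'$ by complex affine maps on a space
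$\CC^p\times\CC^{m+k}$, and an equivariant polynomial map
$$\varepsilon:\CC^p\times\CC^{m+k}\to\CC^p\times\CC^m$$
preserving $\xi$, such that:
\begin{enumerate}
\item[(i)] $\varepsilon$ is a trivial holomorphic bundle with fibre $\CC^k$;
\item[(ii)] the kernel of $G'\to G$ is transitive on each fibre of
$\varepsilon$.
\end{enumerate}
\end{proposition}

\noindent{\em Proof:}\quad We use induction on $m$, the case $m=0$ being
trivial. Apply the statement to the first $m-1$ of the coordinates $y_j$. We
obtain a group $G_1$, acting affinely on a space $V$, and a map
$\varepsilon_1:V\to\CC^p\times\CC^{m-1}$. Let $G_1$ act on $V\times\CC$ by
$$g(v,y)=\bigl(gv,\ \chi(g)y+P_g(v)\bigr),$$
where $\chi=\chi_m$ and $P_g=P_m(g;\varepsilon_1(\cdot))$ are pulled back from
$G$. Then $\varepsilon_1\times\mathrm{id}$ is equivariant and has properties
(i) and (ii). It remains to make the action on $V\times\CC$ affine.

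Choose $d\geq1$ with $\deg P_g\leq d$ for all $g$, and let $\mathcal P$ be the
space of polynomials of degree at most $d$ on $V$. The action on $V\times\CC$
permutes the graphs of these polynomials. Hence $G_1$ acts on
$V\times\mathcal P$ by
\begin{equation}\label{graphs}
g(v,a)=\bigl(gv,\ (\chi(g)a+P_g)\circ g^{-1}\bigr).
\end{equation}
Each of these maps is {\em affine}\/ in $(v,a)$, and the evaluation map
$$\mathrm{ev}:V\times\mathcal P\to V\times\CC,\qquad(v,a)\mapsto(v,a(v)),$$
is equivariant. It is a trivial bundle, since
$(v,a)\mapsto(v,a(v),a-a(0))$ is a biholomorphism onto
$V\times\CC\times\{a\in\mathcal P:a(0)=0\}$.

Now let $W$ be the finite-dimensional vector space of complex affine maps
$\ell:V\to\mathcal P$ such that, for every $v$, the polynomial $\ell(v)$
vanishes at $v$. It acts on $V\times\mathcal P$ by the affine maps
$$(v,a)\mapsto(v,a+\ell(v)),$$
which preserve the fibres of ev. Conjugation by (\ref{graphs}) replaces $\ell$
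by $v\mapsto\chi(g)\,\ell(g^{-1}v)\circ g^{-1}$, which again lies in $W$. So
the connected solvable group $G':=G_1\ltimes W$ acts affinely.

We claim that $W$ is transitive on the fibres of ev. Let $X_1,X_2,\dots$ be
the coordinate functions on $V$. If $a(v)=a'(v)$, then
$a'-a=\sum_i(X_i-v_i)q_i$ for some polynomials $q_i$ of degree at most $d-1$.
The formula $\ell(u):=\sum_i(X_i-u_i)q_i$ defines an element of $W$, and it
takes $(v,a)$ to $(v,a')$. Thus
$\varepsilon:=(\varepsilon_1\times\mathrm{id})\circ\mathrm{ev}$ has all the
required properties.\qed

\smallskip
It follows that, for an open orbit $\Omega_0$ of $G$, the set
$\varepsilon^{-1}(\Omega_0)$ is an open orbit of $G'$. It is biholomorphic to
$\Omega_0\times\CC^k$ by a map preserving $\xi$.

Triangular actions arise from the structure theory of solvable algebraic
groups, for which we refer to \cite{Bo}.

\begin{lemma}\label{coords}
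Let $\Gamma$ be a connected solvable complex linear algebraic group with
commutator subgroup $U$, and let $\Delta\subset\Gamma$ be an algebraic
subgroup. Identify the commutative group $A:=\Gamma/\Delta U$ with
$(\CC^*)^s\times\CC^{p-s}$. Then $\Gamma/\Delta$ is isomorphic over $A$ to
$A\times\CC^m$, in such a way that the action of $\Gamma$ extends to a
triangular action on $\CC^p\times\CC^m$.
\end{lemma}

\noindent{\em Proof:}\quad The group $U$ is unipotent. By Lie's theorem there
is a chain $U=U_0\supset U_1\supset\dots\supset\{1\}$ of connected normal
algebraic subgroups of $\Gamma$ with successive quotients isomorphic to $\CC$.
Put $\Delta_j:=\Delta U_j$. Then $\Delta_{j-1}/\Delta_j$ is a homogeneous space
of $U_{j-1}/U_j$, so it is a point or an affine line. After omitting
repetitions, each $\Gamma/\Delta_j\to\Gamma/\Delta_{j-1}$ is an affine line
bundle.

The linear part of the action of $\Delta_{j-1}$ on the fibre is a character
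$\chi_j$. It factors through the image of $\Delta_{j-1}$ in the quotient of
$\Gamma$ by its unipotent radical. That quotient is a torus, so $\chi_j$
extends to $\Gamma$. The underlying line bundle is therefore the product
bundle, on whose fibres $\Gamma$ acts by $\chi_j$. By induction the base is the
affine variety $A\times\CC^{j-1}$, so the affine bundle has a regular section.

This gives a coordinate $y_j$ obeying (\ref{triangular}), with $P_j$ a regular
function on $\Gamma\times A\times\CC^{j-1}$. Negative powers of
$\xi_1,\dots,\xi_s$ may occur in $P_j$. We remove them by multiplying $y_j$ by
a high power of $\xi_1\cdots\xi_s$, which changes $\chi_j$ by a character. The
resulting polynomial formulae define an action on $\CC^p\times\CC^m$ because
they do so on the dense subset $A\times\CC^m$.\qed

\smallskip\noindent{\em Proof of Theorem~\ref{rational}:}\quad
Here $D$ is an open orbit, in some $\Gamma/\Delta$, of the identity component
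$G$ of a real form of $\Gamma$. By Lemma~\ref{coords} it is an open orbit of a
triangular action of $G$. Now apply Proposition~\ref{linearise}.\qed

\smallskip
We turn to groups that need not be algebraic. Let $X$ be a simply connected
complex manifold of dimension $n$ with a transitive solvable Lie group $G$. We
may take $G$ connected and simply connected. The isotropy group $H$ of a base
point $x$ is then connected. We regard the Lie algebra $\gg$ and its
complexification $\gg_\CC$ as acting by holomorphic vector fields, and we set
$$\qq:=\{Y\in\gg_\CC:Y(x)=0\}.$$
Then $\gg+\qq=\gg_\CC$, and $\gg\cap\qq$ is the Lie algebra of $H$.

Let $G_\CC\supset G$ be the simply connected group with Lie algebra $\gg_\CC$,
and let $Q$ be the connected subgroup with Lie algebra $\qq$. Recall that
connected Lie subgroups of a simply connected solvable group are closed and
simply connected. In the complex case the corresponding coset spaces are
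biholomorphic to Euclidean spaces. We therefore have an equivariant local
biholomorphism
\begin{equation}\label{canonical}
\varphi:X=G/H\to Z:=G_\CC/Q\cong\CC^n,
\end{equation}
which is a covering of an open $G$-orbit. In Section~\ref{env} we shall prove
the following.

\begin{proposition}\label{injective}
If holomorphic functions separate the points of $X$, then $\varphi$ is
injective.
\end{proposition}

\noindent{\em Proof of Theorem~\ref{main}:}\quad We begin with the converse
statement. Let $\mathcal G_L$ be the group of pairs $(t,g)\in L\times\mathcal G$
such that $g$ induces $\exp t$ on $\CC^p$. It is solvable, and it acts on
$\Omega_L$ by translating the first variable and applying $g$ to the second.
This action is transitive, since an element of $\mathcal G$ taking
$(\exp t,z)$ to $(\exp t',z')$ must induce $\exp(t'-t)$. Hence the identity
component of $\mathcal G_L$ is transitive on each component of $\Omega_L$.

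For the other statements we may assume that $X$ is simply connected. By
Proposition~\ref{injective}, it suffices to show that $\varphi(X)\times\CC^k$
is biholomorphic to a component of an exponential slice.

\smallskip{\em Reduction to a self-normalising $\qq$.} Suppose that $\qq$ is an
ideal of codimension one in a subalgebra $\qq_1\subset\gg_\CC$. Let $Q_1$ and
$H_1$ be the connected subgroups with Lie algebras $\qq_1$ and $\gg\cap\qq_1$.
As in (\ref{canonical}), we have a local biholomorphism
$$\varphi_1:X_1:=G/H_1\to Z_1:=G_\CC/Q_1\cong\CC^{n-1}.$$
The map $Z\to Z_1$ is a principal bundle with group $Q_1/Q\cong\CC$, so it is
holomorphically trivial. Since $\gg+\qq=\gg_\CC$, the homomorphism
$H_1\to Q_1/Q$ is onto. Hence $\varphi(X)$ is the full preimage of
$\varphi_1(X_1)$, and $\varphi(X)\cong\varphi_1(X_1)\times\CC$.

The product of an affine model with $\CC$ is again an affine model. By
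induction on $n$ we may therefore assume that $\qq$ is its own normaliser in
$\gg_\CC$.

\smallskip{\em The algebraic hull.} Let $\Gamma\subset{\rm GL}(\gg_\CC)$ be the
Zariski closure of $\Ad G_\CC$. It is connected and solvable. It is defined
over $\RR$, being also the Zariski closure of $\Ad G$. Let $\widehat G$ be the
identity component of $\Gamma\cap{\rm GL}(\gg)$, so that
$\Ad G\subset\widehat G$. By Chevalley's theorem \cite[\S7]{Bo}, the commutator
subgroup of $\Gamma$ is
\begin{equation}\label{commutator}
U=\Ad\,[G_\CC,G_\CC].
\end{equation}
Let $\Delta\subset\Gamma$ be the stabiliser of $\qq$, and let
$Y:=\Gamma/\Delta$ be the orbit of $\qq$ in the Grassmannian of $\gg_\CC$. By
Lemma~\ref{coords} we have $Y=A\times\CC^m$, and the fibres of the projection
$\mathrm{pr}:Y\to A$ are the orbits of $U$.

The homomorphism $G_\CC\to A$ lifts to a holomorphic homomorphism
$\tau:G_\CC\to\CC^p$. Its image is a complex subspace $L$, and $\exp L$ is
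Zariski dense in $A$. Since $\tau(Q)=0$ and $\gg+\qq=\gg_\CC$, we also have
$\tau(G)=L$. The group $G_\CC$ acts on
$$Y_L:=\{(t,y)\in L\times Y:\exp t=\mathrm{pr}(y)\}\cong L\times\CC^m$$
by $g(t,y)=(t+\tau(g),\Ad(g)y)$. By (\ref{commutator}) this action is
transitive. The stabiliser of $(0,\qq)$ contains $Q$ and normalises $\qq$, so
its Lie algebra is $\qq$. It is connected because $Y_L$ is simply connected.
Thus $Y_L=Z$.

\smallskip{\em The real hull maps onto $A$.} Regard $A$ as a real algebraic
group. The image of the Lie algebra of $\widehat G$ in $\CC^p$ is the Lie
algebra of a real algebraic subgroup. It therefore has the form
$$(W_1\oplus iW_2)\oplus W_3\subset\CC^s\oplus\CC^{p-s},$$
where $W_1,W_2\subset\RR^s$ are defined over $\QQ$ and $W_3$ is a real
subspace. It contains $L$.

If $W_1$ or $W_2$ were proper, some non-zero integral linear form in
$t_1,\dots,t_s$ would have vanishing real or imaginary part on $L$. As $L$ is
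complex, the form itself would vanish on $L$. This contradicts the Zariski
density of $\exp L$. For the same reason $L$ projects onto $\CC^{p-s}$, so
$W_3=\CC^{p-s}$. Hence $\widehat G$ maps onto $A$.

\smallskip{\em Conclusion.} Let $\Omega_0\subset Y$ be the $\widehat G$-orbit
of $\qq$. The orbit $\varphi(X)$ is open in $Y_L$, so the tangent space of
$\Omega_0$ at $\qq$ contains that of the fibre of pr. It also projects onto the
tangent space of $A$. Therefore $\Omega_0$ is open.

Let $(t,y)\in Y_L$ with $y\in\Omega_0$. The isotropy algebra of this point in
$\gg_\CC$ is the subalgebra $y=h\qq$, for some $h\in\widehat G$. Since $h$
preserves $\gg$, we have $\gg+y=\gg_\CC$, so the $G$-orbit of $(t,y)$ is open.
It follows that the $G$-orbits in
$$(\Omega_0)_L:=\{(t,y)\in Y_L:y\in\Omega_0\}$$
are precisely its connected components. One of them is $\varphi(X)$.

Finally, apply Proposition~\ref{linearise} to the triangular action of
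$\widehat G$. Then $\Omega:=\varepsilon^{-1}(\Omega_0)$ is an affine model, and
$\Omega_L\cong(\Omega_0)_L\times\CC^k$. Subject to
Proposition~\ref{injective}, this proves the theorem.\qed

\section{The Envelope of Holomorphy of $X$}\label{env}

In this section we prove Proposition~\ref{injective} and
Theorem~\ref{envelope}. We keep the notation of (\ref{canonical}) and assume
that holomorphic functions separate the points of $X$. Then $X$ is an open
subset of its envelope of holomorphy $\widehat X$. This is a Stein manifold,
and $\varphi$ extends to a local biholomorphism $\hat\varphi:\widehat X\to Z$.
The action of $G$ extends to $\widehat X$, and its vector fields are the lifts
of those on $Z$.

For $Y\in\gg$ and $y\in\widehat X$, let $b_Y(y)\in(0,\infty]$ be the maximal
time for which the forward orbit of $iY$ through $y$ exists. The flows of $Y$
and $iY$ commute, so the complex flow $\exp(\sigma Y)y$ is defined on the strip
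$-b_{-Y}(y)<\operatorname{Im}\sigma<b_Y(y)$. We shall use three known results.
\begin{enumerate}
\item[(a)] For an $\RR$-complete holomorphic vector field $Y$ on a connected
Stein manifold, the function $-b_Y$ is plurisubharmonic or identically
$-\infty$ (Forstneri\v c \cite[\S2]{F}).
\item[(b)] Suppose a complex manifold carries a bounded plurisubharmonic
function that is smooth and strictly plurisubharmonic near a point. Then it is
Kobayashi-hyperbolic at that point (Sibony \cite{S}).
\item[(c)] A connected homogeneous Kobayashi-hyperbolic manifold is
biholomorphic to a homogeneous Siegel domain (Nakajima \cite{N}).
\end{enumerate}

Let $\mathcal F$ be the set of bounded plurisubharmonic functions on
$\widehat X$ that are smooth on $X$. For $y\in X$, let $\mathcal N_y$ be the
common kernel of their Levi forms at $y$. Since $\mathcal F$ is $G$-invariant,
$\mathcal N$ is a $G$-invariant complex subbundle of $TX$. A suitable finite
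sum $u_0\in\mathcal F$ has Levi kernel exactly $\mathcal N$ near $x$. Thus
$\mathcal N$ is locally the kernel of the closed form $dd^cu_0$, and so it is
integrable, with complex leaves. The leaf through $x$ is $\Lambda=Jx$, where
$J\supset H$ is the connected subgroup with Lie algebra
$$\jj:=\{Y\in\gg:Y(x)\in\mathcal N_x\}.$$

\begin{lemma}\label{leaves}
We have $b_Y=\infty$ on $\Lambda$ for all $Y\in\jj$. Moreover,
$\rr:=\{Y\in\gg_\CC:Y(x)\in\mathcal N_x\}$ is a complex subalgebra of
$\gg_\CC$.
\end{lemma}

\noindent{\em Proof:}\quad If $u\in\mathcal F$ then $e^u\in\mathcal F$, and the
Levi form of $e^u$ dominates $e^u|\partial u|^2$. Hence $u$ is constant on the
leaves.

The same is true of any negative plurisubharmonic function $u$ on
$\widehat X$. Indeed, the functions
$$y\mapsto\int_G\psi(g)\,e^{u(gy)}\,dg,\qquad0\leq\psi\in C_c^\infty(G),$$
lie in $\mathcal F$. As $\psi$ runs through the dilates of a fixed approximate
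identity, they converge to $e^u$ at every point of $X$. This is because every
point is a Lebesgue point of a bounded plurisubharmonic function. By (a), it
follows that each $b_Y$ is constant on $\Lambda$.

If $Y\in\jj$, then $Y$ and $iY$ are tangent to $\Lambda$. For small $\sigma>0$
we therefore have
$$b_Y(x)=b_Y(\exp(i\sigma Y)x)=b_Y(x)-\sigma,$$
which forces $b_Y=\infty$ on $\Lambda$.

Applying this to $\pm Y$, we see that every vector in $\mathcal N_x$ is tangent
to an entire curve $c:\CC\to\widehat X$. Conversely, all functions in
$\mathcal F$ are constant along entire curves. So, at every $y\in X$, the space
$\mathcal N_y$ is exactly the set of tangent vectors to entire curves in
$\widehat X$.

Now let $Y\in\gg$ be arbitrary. By (a), the functions $b_{\pm Y}$ are constant
along any entire curve $c$. Hence $\exp(i\sigma Y)\circ c$ is again an entire
curve for small real $\sigma$. Thus $\mathcal N$ is invariant under the local
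action of $G_\CC$. Being integrable, it corresponds to a complex subalgebra
containing $\qq$, and this subalgebra is $\rr$.\qed

\smallskip
Let $R\subset G_\CC$ be the connected subgroup with Lie algebra $\rr$, and let
$\pi:Z\to G_\CC/R$ be the projection. As $\gg\cap\rr=\jj$, the manifold
$B:=G/J$ covers an open $G$-orbit in $G_\CC/R$. With the induced complex
structure on $B$, the map $X\to B$ is holomorphic.

\begin{lemma}\label{base}
The manifold $B$ is a homogeneous Siegel domain or a point, and the map
$B\to G_\CC/R$ is injective. In other words, $G\cap R=J$.
\end{lemma}

\noindent{\em Proof:}\quad The function $u_0$ descends to a bounded smooth
plurisubharmonic function on $B$, which is strictly plurisubharmonic near the
base point. By (b) and homogeneity, $B$ is hyperbolic. Hence so is the
homogeneous manifold $G/(G\cap R)$ that it covers. By (c) the latter is a
Siegel domain or a point. In particular it is simply connected, and so the
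covering is trivial.\qed

\smallskip
Let $\widehat\Lambda$ be the connected component of $\hat\varphi^{-1}(R/Q)$
that contains $\Lambda$. It is a closed complex submanifold of $\widehat X$, it
is invariant under $J$, and $\Lambda$ is open in it.

\begin{lemma}\label{fibre}
The map $\hat\varphi:\widehat\Lambda\to R/Q$ is biholomorphic.
\end{lemma}

\noindent{\em Proof:}\quad Let $Y\in\jj$. By Lemma~\ref{leaves}, the function
$-b_Y$ equals $-\infty$ on an open subset of $\widehat\Lambda$. By (a) it does
so on all of $\widehat\Lambda$. Thus the fields in $\jj$ are $\CC$-complete on
$\widehat\Lambda$.

These fields span the tangent spaces of $\widehat\Lambda$ over $\CC$ outside a
proper analytic subset. A negative plurisubharmonic function on
$\widehat\Lambda$ is constant along their complex orbits. It is therefore
locally constant outside that subset, and hence constant.

Consequently, for every holomorphic map $\Phi:\widehat\Lambda\to\widehat X$ and
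every $Y\in\gg$, the function $b_Y\circ\Phi$ is constant. So
$\exp(\sigma Y)\circ\Phi$ is defined on the whole of $\widehat\Lambda$ as soon
as it is defined at $x$. Choose a basis $Y_1,\dots,Y_r$ of $\gg$. Applying this
remark $r$ times, we find that
$$\exp(\sigma_1Y_1)\circ\dots\circ\exp(\sigma_rY_r)$$
is defined on the whole of $\widehat\Lambda$ for all $\sigma$ in a
neighbourhood of $0\in\CC^r$.

These products cover a neighbourhood of the identity in $G_\CC$. Each field in
$\rr$ thus has a uniform existence time on $\widehat\Lambda$, and so it is
complete there. The simply connected group $R$ therefore acts on
$\widehat\Lambda$. All its orbits are open, so it acts transitively. Hence
$\widehat\Lambda\to R/Q$ is a covering, and $R/Q$ is simply connected.\qed

\smallskip\noindent{\em Proof of Proposition~\ref{injective} and
Theorem~\ref{envelope}:}\quad Put $X^+:=G\cdot\widehat\Lambda$. This is an open
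subset of $\widehat X$ containing $X$. By Lemma~\ref{base}, two translates of
$\widehat\Lambda$ lying over the same point of $G_\CC/R$ coincide. By
Lemma~\ref{fibre}, it follows that $\hat\varphi$ maps $X^+$ biholomorphically
onto $\pi^{-1}(B)$. In particular $\varphi$ is injective, and $X$ is
biholomorphic to a domain in $Z\cong\CC^n$.

The map $\pi$ is a holomorphic bundle over a Euclidean space, with structure
group $R$ and fibre $R/Q\cong\CC^l$. By Grauert's theorem \cite{G} it is
trivial. Hence $X^+\cong B\times\CC^l$. This manifold is Stein and lies between
$X$ and $\widehat X$, so it equals $\widehat X$. The remaining implication in
Theorem~\ref{envelope} is obvious.\qed

\smallskip
The proof of Theorem~\ref{main} is now complete. We have also obtained a
group-theoretic criterion: $G/H$ is biholomorphic to a domain in $\CC^n$ if and
only if $G\cap Q$ is connected.

\section{The Domains $E_\alpha$ and the Euclidean Factor}\label{exa}

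Both results of this section rest on extension past a boundary point at which
the domain is not pseudo-convex.

\begin{lemma}\label{boundary}
Let $D\subset\CC^n$ be a domain that, near a boundary point, lies on one side
of a $C^2$ hypersurface $M$ whose Levi form has a negative eigenvalue. Let
$F:D\times\CC^k\to\Omega'$ be a holomorphic covering of a domain in
$\CC^{n+k}$. Then, near some point of $M\times\CC^k$, the map $F$ extends to a
biholomorphism taking $M\times\CC^k$ into $\partial\Omega'$.
\end{lemma}

\noindent{\em Proof:}\quad By the Levi extension theorem, $F$ extends
holomorphically past $M\times\CC^k$. Its Jacobian is not identically zero, so
it is non-zero at a dense set of points of this hypersurface.

Suppose that $F(q)\in\Omega'$ for some $q\in M\times\CC^k$. A small connected
one-sided neighbourhood of $q$ is mapped into an evenly covered ball about
$F(q)$. So a local inverse $\sigma$ of the covering satisfies
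$\sigma\circ F=\mathrm{id}$ there. Passing to the limit gives
$q=\sigma(F(q))\in D\times\CC^k$, which is absurd.\qed

\smallskip\noindent{\em Proof of Theorem~\ref{sharp}:}\quad The boundary $M$ of
$E_\alpha$ is smooth, and its Levi form has a positive and a negative
eigenvalue. Put $\nu:=4+k$. Suppose that $E_\alpha\times\CC^k$ covers a domain
$\Omega'\subset\CC^\nu$ whose boundary lies in the zero set of a non-zero real
polynomial of degree at most $\delta$. By Lemma~\ref{boundary}, a germ of
$M\times\CC^k$ at a suitable point $q$ is mapped biholomorphically onto a germ
of a hypersurface $P(z,\bar z)=0$ at a point $q'$. Here $\deg P\leq\delta$ and
$dP(q')\neq0$.

The complexified defining function of $M\times\CC^k$ is
$$\rho=w_0+e^{\bar t'}w_1+e^{\bar\alpha\bar t'}w_2
+\bar w'_0+e^t\bar w'_1+e^{\alpha t}\bar w'_2.$$
Fix the unprimed variables at $q$, and let the primed ones run through the germ
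$\{\rho=0\}$. On this germ $\bar t'$ is free, and
$$\left[\frac{\partial\rho}{\partial w_0}:\frac{\partial\rho}{\partial w_1}:
\frac{\partial\rho}{\partial w_2}\right]
=\bigl[1:e^{\bar t'}:e^{\bar\alpha\bar t'}\bigr].$$
Let $\gamma$ be the germ of a plane curve traced out by this point.

The biholomorphism transforms $\rho$ into a non-vanishing multiple of the
complexification $P(z,\omega)$. Consequently there are linear combinations
$\ell_0,\ell_1,\ell_2$ of the polynomials
$\omega\mapsto\partial P/\partial z_j(q',\omega)$ such that
$[\ell_0:\ell_1:\ell_2]$ maps the germ of $\{\omega:P(q',\omega)=0\}$ at
$\bar q'$ onto $\gamma$. Let $\Sigma$ be the irreducible algebraic hypersurface
containing this germ. The rational map $[\ell_0:\ell_1:\ell_2]$ has generic
rank one on $\Sigma$, so the closure of its image is an irreducible algebraic
curve containing $\gamma$.

If $\alpha\notin\QQ$, the functions $s\mapsto e^{(i+j\bar\alpha)s}$, for
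integers $i,j\geq0$, are linearly independent. So $\gamma$ lies in no algebraic
curve. The boundary of a semi-algebraic domain lies in a real algebraic
hypersurface, and the first statement follows.

Now let $\alpha=d$. Then $E_d$ is the universal cover of the part of
(\ref{basic}) on which $\xi_2=\xi_1^d$. This is a rational domain, with the
group given by $a_2=a_1^d$. The algebraic curve containing $\gamma$ is
$x_2x_0^{d-1}=x_1^d$, which has degree $d$. A generic line meets it in $d$
points, all in the image of $\Sigma$. The corresponding linear combination of
the $\ell_j$ therefore cuts $\Sigma$ in at least $d$ irreducible components. By
B\'ezout's theorem, $d\leq\delta^2$.

If $\Omega'$ is affinely homogeneous, the affine vector fields of its group
have real rank $2\nu$ on $\Omega'$ and smaller rank on $\partial\Omega'$. A
non-zero maximal minor is then a real polynomial of degree at most $2\nu$ that
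vanishes on $\partial\Omega'$. We may thus take $\delta=2\nu$, which gives
$d\leq4(k+4)^2$.\qed

\smallskip
We conclude by showing that, in the presence of a non-degenerate boundary point
which is not strictly pseudo-convex, the product $D\times\CC^k$
determines~$D$.

\begin{proposition}\label{cancel}
Let $D\subset\CC^n$ be as in Lemma~\ref{boundary}, and suppose also that $M$ is
Levi non-degenerate. If $D\times\CC^k$ is biholomorphic to $D'\times\CC^k$ for
a domain $D'\subset\CC^n$, then $D$ is biholomorphic to $D'$.
\end{proposition}

\noindent{\em Proof:}\quad Let $F$ be the biholomorphism. By
Lemma~\ref{boundary}, it takes a piece of $M\times\CC^k$ onto a hypersurface
$M'\subset\partial D'\times\CC^k$, one side of which lies in $D'\times\CC^k$.
Translations along $\CC^k$ preserve $\partial D'\times\CC^k$, so they never
move a point of $M'$ into that side. Hence the constant vector fields along
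$\CC^k$ are tangent to $M'$. These directions therefore lie in the kernel of
its Levi form.

The Levi kernel of $M\times\CC^k$ is exactly $\CC^k$. So $dF$ maps $\CC^k$ onto
$\CC^k$ along a real hypersurface, and hence everywhere by the identity
theorem. It follows that $F$ and $F^{-1}$ descend to mutually inverse
holomorphic maps between $D$ and $D'$.\qed

\end{document}
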